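\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\rC}{{\rm C}}
\newcommand{\rh}{{\rm h}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Nonlocal mean curvature flow via the maximum principle]{The Nonlocal Mean Curvature Flow of Periodic Graphs via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Matioc and Walker: the nonlocal mean curvature flow of periodic graphs generates a smooth semiflow on every little H\"older space $\rh^{1+\beta}(\bT^n)$ with $\beta\in(0,1)$, and solutions starting near a constant converge exponentially fast to a constant. We write the equation with a positive kernel and apply the maximum principle to the dyadic blocks of the solution. This leads to a linear estimate from which the results follow by Banach's fixed point theorem and the implicit function theorem. No localization in space, multiplier theorem, or abstract parabolic theory is needed.
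\end{abstract}
\maketitle

\section{Introduction and Main Results}\label{Sec:1}

Let $n\geq1$ and $\alpha\in(0,1)$. For the graph of a function $u:\R^n\to\R$, the nonlocal mean curvature of order $\alpha$, which goes back to \cite{CS10}, is
\begin{equation}\label{NMC}
H_\alpha(u)(x):=\frac{2}{\alpha}\int_{\R^n}\frac{u(x+y)-u(x)-y\cdot\nabla u(x+y)}{\big[|y|^2+(u(x+y)-u(x))^2\big]^{\frac{n+1+\alpha}{2}}}\,dy .
\end{equation}
A family of graphs moves with normal velocity $-H_\alpha$ precisely when
\begin{equation}\label{PB}
\frac{du}{dt}=N(u):=-(1+|\nabla u|^2)^{1/2}H_\alpha(u),\quad t>0,\qquad u(0)=u_0.
\end{equation}
We study \eqref{PB} for functions that are $2\pi$-periodic in each space variable.

Viscosity solutions of the flow are treated in \cite{Im09,CN23}. Classical solutions were constructed by Julin and La Manna \cite{JL20} for bounded ${\rm C}^{1,1}$-sets, and by Attiogbe, Fall, and Weth \cite{AFW} for graphs whose gradient is H\"older continuous with an exponent larger than $\alpha$. Matioc and Walker \cite{MW} reached all subcritical exponents in the periodic case. They localize a quasilinear form of \eqref{PB}, analyze the symbols of the frozen operators, derive resolvent estimates from the Mikhlin--H\"ormander theorem, and then apply Amann's theory \cite{Am93} and a principle of linearized stability. The stability question is revisited in \cite{MW26} by means of an abstract theorem on non-isolated equilibria. Chen, Hu, and Nguyen \cite{CHN} construct solutions for Lipschitz data that are close to their mollifications, on the basis of a Schauder theory for pseudo-differential operators.

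The purpose of this note is to prove the main results of \cite{MW} in an elementary way.

\subsection{Main Results}
We write $\rh^s=\rh^s(\bT^n)$ for the closure of $\rC^\infty(\bT^n)$ in the H\"older space $\rC^s=\rC^s(\bT^n)$, $\|\cdot\|_s$ for its norm, and $\|\cdot\|_\infty$ for the supremum norm. Throughout,
\begin{equation}\label{constants}
\alpha,\,\beta\in(0,1),\qquad \max\{\alpha,\beta\}<\gamma<\min\{1,\alpha+\beta\}.
\end{equation}

\begin{thm}[\cite{MW}]\label{MT1}
For every $u_0\in\rh^{1+\beta}$, problem \eqref{PB} has exactly one maximal solution
\begin{equation}\label{class}
u=u(\cdot\,;u_0)\in\rC([0,T^+),\rh^{1+\beta})\cap\rC((0,T^+),\rh^{1+\gamma})\cap\rC^1((0,T^+),\rh^{\gamma-\alpha}),
\end{equation}
where $T^+=T^+(u_0)\in(0,\infty]$. It has the following properties.
\begin{itemize}
\item[(i)] Either $T^+=\infty$, or $\|u(t)\|_{1+\beta}\to\infty$ as $t\to T^+$.
\item[(ii)] The map $(t,u_0)\mapsto u(t;u_0)$ is a semiflow on $\rh^{1+\beta}$, and it is smooth on the open set $\{(t,u_0):0<t<T^+(u_0)\}$. Moreover, $u\in\rC^\infty((0,T^+)\times\bT^n)$.
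\item[(iii)] If $0\leq t<T^+$ and $1\leq i\leq n$, then
\[
\|u(t)\|_\infty\leq\|u_0\|_\infty,\qquad \|\p_{x_i}u(t)\|_\infty\leq\|\p_{x_i}u_0\|_\infty,
\]
and, provided that $\beta>\alpha$, also $\|\p_tu(t)\|_\infty\leq\|\p_tu(0)\|_\infty$.
\end{itemize}
\end{thm}

In the second result, $\langle u\rangle$ is the mean value of $u$ over $\bT^n$, and
\begin{equation}\label{omega0}
\omega_0:=2\int_{\R^n}\frac{1-\cos y_1}{|y|^{n+1+\alpha}}\,dy
\end{equation}
is the same rate as in \cite{MW}.

\begin{thm}[\cite{MW}]\label{MT2}
To each $\omega\in(0,\omega_0)$ there correspond $\e>0$ and $M\geq1$ such that the following holds. If $u_0\in\rh^{1+\beta}$ and $\|u_0-\langle u_0\rangle\|_{1+\beta}\leq\e$, then $T^+(u_0)=\infty$, and for some real number $C(u_0)$ with $|C(u_0)|\leq\|u_0\|_\infty$ we have
\[
\|u(t;u_0)-C(u_0)\|_{1+\beta}\leq Me^{-\omega t}\|u_0-\langle u_0\rangle\|_{1+\beta},\qquad t\geq0.
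\]
\end{thm}

In Section~\ref{Sec:2} we write $N(u)=L_{\sfa(u)}u$, where $L_a$ is an integro-differential operator with a positive kernel. This factorization differs from the one in \cite{MW}, and positivity is the only form of ellipticity that we use. In Section~\ref{Sec:3} we evaluate the equation for a dyadic block of the solution at a maximum point of that block. Since this works directly for kernels depending on $t$ and $x$, no coefficient has to be frozen. The resulting estimate loses no derivatives, so that one contraction argument gives existence, smooth dependence, and smoothing together. Theorem~\ref{MT2} is obtained in Section~\ref{Sec:4} by iterating the time-$\tau$ map of the flow.

The individual tools are known. The maximum principle for frequency localized functions is due to Wang and Zhang \cite{WZ11}. It has been combined with commutator estimates to prove Schauder estimates for linear nonlocal equations, see Ling and Zhao \cite{LZ22} and also \cite{CHZ}; these works are the closest to our Theorem~\ref{T:MR}. In \cite{WZ11,LZ22} the principle is proved by contradiction. The direct proof of Lemma~\ref{L:MP} is a variant of Li's idea \cite{Li13} of perturbing a positive kernel at low frequencies. The time-weighted spaces and the use of parameters to prove smoothing are due to Angenent \cite{An90} (see also \cite{ClS01}), and the latter device is used in \cite{MW} as well. Contraction in a weaker norm is standard for quasilinear problems \cite{Am93}. What we add is the observation that these tools suffice for \eqref{PB}. Apart from the textbook facts recalled in Section~\ref{Sec:2.1} and basic functional analysis, everything is proved below.

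\section{Notation and Mapping Properties of $N$}\label{Sec:2}

\subsection{Functional Analytic Setting}\label{Sec:2.1}
All functions are real-valued, and functions on $\bT^n$ are viewed as periodic functions on $\R^n$. Fix an even $\chi\in\rC^\infty(\R^n)$ with $\chi(\xi)=1$ for $|\xi|\leq1$ and $\chi(\xi)=0$ for $|\xi|\geq2$. The dyadic blocks $\Delta_0$ and $\Delta_j$, $j\geq1$, are the convolutions with the Schwartz functions $\psi_0$ and $\psi_j$ whose Fourier transforms are $\chi$ and $\chi(2^{-j}\cdot)-\chi(2^{1-j}\cdot)$, respectively. Thus $\Delta_jv$ is a trigonometric polynomial, and for $j\geq 1$ its frequencies satisfy $2^{j-1}\leq|k|\leq2^{j+1}$. By scaling and by Bernstein's inequality,
\begin{equation}\label{Bern}
\int_{\R^n}|\psi_j(z)|\,|z|^s\,dz\leq C2^{-js},\qquad \|\nabla^m\Delta_jv\|_\infty\leq C2^{jm}\|\Delta_jv\|_\infty
\end{equation}
for $s\in[0,1]$ and $m=1,2$. If $s>0$ is not an integer, a continuous function $v$ belongs to $\rC^s$ if and only if
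\[
\|v\|_s:=\sup_{j\geq0}2^{js}\|\Delta_jv\|_\infty
\]
is finite, and this norm is equivalent to the H\"older norm; see \cite[Chapter~2]{BCD} or \cite[Chapter~3]{ST87}. We use this norm from now on. It is nondecreasing in $s$, and its definition shows that
\begin{equation}\label{interpol}
\|v\|_{\eta r+(1-\eta)s}\leq\|v\|_r^\eta\,\|v\|_s^{1-\eta},\qquad \eta\in[0,1].
\end{equation}
Recall also that $\rC^r\subset\rh^s$ for $r>s$, and that trigonometric polynomials are dense in $\rh^s$.

By \eqref{constants} we can fix $\kappa>0$ so small that
\[
\beta':=\beta-\kappa>\gamma-\alpha,\qquad \gamma':=\gamma-\kappa>\max\{\alpha,\beta\}.
\]
Let $\cA$ be the Banach algebra of bounded continuous functions $a:\bT^n\times(\R^n\setminus\{0\})\to\R$ for which
\[
\|a\|_\cA:=\|a\|_\infty+\sup_{x,\,y\neq0,\,z\neq0}\frac{|a(x-z,y)-a(x,y)|}{|z|^{\beta'}}<\infty.
\]
For $a\in\cA$ we set
\[
L_av(x):=\int_{\R^n}a(x,y)\frac{D_yv(x)}{|y|^{n+1+\alpha}}\,dy,\qquad D_yv(x):=v(x+y)-v(x)-y\cdot\nabla v(x).
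\]
Since $\|D_yv\|_\infty\leq C\|v\|_{1+s}\min\{|y|,|y|^{1+s}\}$ for $s\in(0,1)$, we have
\begin{equation}\label{basic}
\int_{\R^n}\frac{\|D_yv\|_\infty}{|y|^{n+1+\alpha}}\,dy\leq C\|v\|_{1+s},\qquad s\in(\alpha,1).
\end{equation}
In particular, $L_av$ is a continuous function if $v\in\rC^{1+s}$ with $s>\alpha$. For the constant kernel $a=2$, symmetry and scaling give
\begin{equation}\label{symbol}
L_2e^{ik\cdot x}=-\omega_0|k|^{1+\alpha}e^{ik\cdot x},\qquad k\in\Z^n.
\end{equation}

\subsection{Mapping Properties of $N$ and $L_a$}
The nonlinearity enters the existence proof only through the following statement.

\begin{prop}\label{P:N}
There is a smooth map $\sfa:\rh^{1+\beta'}\to\cA$ with $\sfa(0)=2$ such that
\[
N(u)=L_{\sfa(u)}u\qquad\text{for $u\in\rh^{1+s}$, $\max\{\alpha,\beta'\}<s<1$.}
\]
On each bounded subset of $\rh^{1+\beta'}$, the map $\sfa$ and each of its derivatives are bounded, and the functions $\sfa(u)$ have a common positive lower bound.
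\end{prop}

We prepare the proof with a form of the well-known principal value formula for $H_\alpha$, cf.~\cite{AFW,MW}. Put
\[
G(p):=\int_0^p(1+\tau^2)^{-\frac{n+1+\alpha}{2}}\,d\tau,\qquad p\in\R.
\]

\begin{lemma}\label{L:G}
If $u\in\rC^{1+s}$ with $s\in(\alpha,1)$, then
\begin{equation}\label{NMC2}
-H_\alpha(u)(x)=2\int_{\R^n}\bigg[G\Big(\frac{u(x+y)-u(x)}{|y|}\Big)-G\Big(\frac{y\cdot\nabla u(x)}{|y|}\Big)\bigg]\frac{dy}{|y|^{n+\alpha}}.
\end{equation}
\end{lemma}
\begin{proof}
For a unit vector $e$ let $p(r):=(u(x+re)-u(x))/r$ and $p(0):=e\cdot\nabla u(x)$. At $y=re$ the numerator in \eqref{NMC} equals $-r^2p'(r)$, and $|p(r)-p(0)|+r|p'(r)|\leq C\min\{1,r^s\}$. Polar coordinates and an integration by parts in $r$, without boundary terms, yield
\[
-H_\alpha(u)(x)=\frac2\alpha\int_{\mathbb{S}^{n-1}}\int_0^\infty\frac{G'(p(r))p'(r)}{r^{\alpha}}\,dr\,de
=2\int_{\mathbb{S}^{n-1}}\int_0^\infty\frac{G(p(r))-G(p(0))}{r^{1+\alpha}}\,dr\,de.\qedhere
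\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:N}]
The formula
\[
\ell(u)(x,y):=\Big(\nabla u(x),\ \frac{y\cdot\nabla u(x)}{|y|},\ \frac{u(x+y)-u(x)}{|y|}\Big)
\]
defines a bounded linear map $\ell:\rh^{1+\beta'}\to\cA^{n+2}$, because the last entry is $\int_0^1\frac{y}{|y|}\cdot\nabla u(x+\tau y)\,d\tau$. Let $\sfa(u):=F(\ell(u))$, where $F$ is the smooth positive function
\[
F(q,p_0,p_1):=2(1+|q|^2)^{1/2}\int_0^1G'(p_0+\tau(p_1-p_0))\,d\tau,\qquad (q,p_0,p_1)\in\R^{n}\times\R\times\R.
\]
The last two entries of $\ell(u)$ differ by $D_yu(x)/|y|$, so \eqref{NMC2} says that $N(u)=L_{\sfa(u)}u$. The identity $\sfa(0)=2$ and the lower bound are evident.

For any $f\in\rC^\infty(\R^{n+2})$, the mean value theorem shows that $w\mapsto f(w)$ maps bounded subsets of $\cA^{n+2}$ to bounded subsets of $\cA$. Apply this to the second derivatives of $f$. Taylor's formula and the algebra property then give
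\[
\|f(w+h)-f(w)-\nabla f(w)\cdot h\|_\cA\leq C\|h\|_{\cA^{n+2}}^2
\]
for $w$ and $h$ in bounded sets. Hence $w\mapsto f(w)$ is differentiable, and its derivative is multiplication by $\nabla f(w)$. Repeating the argument with the derivatives of $f$, we see that this map is smooth, with all derivatives bounded on bounded sets. It remains to take $f=F$.
\end{proof}

The next lemma shows that $L_a$ commutes with the dyadic blocks up to a term of lower order. The boundedness of $L_a$ is a by-product.

\begin{lemma}\label{L:C}
For $a\in\cA$, $v\in\rh^{1+\gamma}$, and $j\geq0$ we have
\begin{equation}\label{comm}
\|\Delta_jL_av-L_a\Delta_jv\|_\infty\leq C2^{-j\beta'}\|a\|_\cA\|v\|_{1+\gamma'}.
\end{equation}
Furthermore, $(a,v)\mapsto L_av$ is a bounded bilinear map $\cA\times\rh^{1+\gamma}\to\rh^{\gamma-\alpha}$.
\end{lemma}
\begin{proof}
As $\Delta_j$ commutes with $D_y$,
\[
(\Delta_jL_av-L_a\Delta_jv)(x)=\int_{\R^n}\int_{\R^n}\psi_j(z)\big(a(x-z,y)-a(x,y)\big)\frac{D_yv(x-z)}{|y|^{n+1+\alpha}}\,dy\,dz,
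\]
and \eqref{comm} follows from \eqref{Bern} and \eqref{basic}. By \eqref{Bern} we also have
\[
\|D_y\Delta_jv\|_\infty\leq C\min\{2^j|y|,(2^j|y|)^2\}\|\Delta_jv\|_\infty .
\]
Integrating in $y$ and using \eqref{comm}, we arrive at
\[
\|\Delta_jL_av\|_\infty\leq C\|a\|_\cA\big(2^{j(1+\alpha)}\|\Delta_jv\|_\infty+2^{-j\beta'}\|v\|_{1+\gamma'}\big).
\]
Since $\beta'>\gamma-\alpha$, this gives $\|L_av\|_{\gamma-\alpha}\leq C\|a\|_\cA\|v\|_{1+\gamma}$. For smooth $v$ it also gives $L_av\in\rC^{\beta'}\subset\rh^{\gamma-\alpha}$, and we conclude by density.
\end{proof}

\section{The Parabolicity Property}\label{Sec:3}

Let $T\in(0,1]$ and
\[
\theta:=\frac{\gamma-\beta}{1+\alpha}\in(0,1),\qquad \rho:=\frac{\kappa}{1+\alpha}>0.
\]
Given a Banach space $Y$, let $\rC_\theta(Y)$ be the space of $f\in\rC((0,T],Y)$ with $t^\theta f(t)\to0$ as $t\to0$, normed by $\sup_t t^\theta\|f(t)\|_Y$. We work in the Banach spaces $\bF:=\rC_\theta(\rh^{\gamma-\alpha})$ and
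\begin{gather*}
\bE:=\big\{v\in\rC([0,T],\rh^{1+\beta})\cap\rC_\theta(\rh^{1+\gamma})\cap\rC^1((0,T],\rh^{\gamma-\alpha}):v'\in\bF\big\},\\
\|v\|_\bE:=\sup_{0<t\leq T}\big(\|v(t)\|_{1+\beta}+t^\theta\|v(t)\|_{1+\gamma}+t^\theta\|v'(t)\|_{\gamma-\alpha}\big).
\end{gather*}
Constants denoted by $C$ or $c$ never depend on $T$. Giving up $\kappa$ derivatives produces a small factor: for $v\in\bE$ and $0<t\leq T$,
\begin{equation}\label{gain}
t^\theta\|v(t)\|_{1+\gamma'}\leq T^\rho\|v\|_\bE,\qquad \|v(t)-v(0)\|_{1+\beta'}\leq CT^\rho\|v\|_\bE.
\end{equation}
The first bound is \eqref{interpol} with $(r,s,\eta)=(1+\beta,1+\gamma,\rho/\theta)$. The second is \eqref{interpol} with $(r,s,\eta)=(\gamma-\alpha,1+\beta,\rho/(1-\theta))$, together with $\|v(t)-v(0)\|_{\gamma-\alpha}\leq Ct^{1-\theta}\|v\|_\bE$.

For $a\in\rC([0,T],\cA)$ and $b\in\R^n$, Lemma~\ref{L:C} shows that
\[
P(a,b)v:=\big(v'-L_av-b\cdot\nabla v,\ v(0)\big)
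\]
defines a bounded operator $P(a,b):\bE\to\bF\times\rh^{1+\beta}$, whose dependence on $(a,b)$ is affine and continuous. The drift $b$ will serve to prove smoothing. The central result of this section is the following.

\begin{thm}\label{T:MR}
For each $K\geq2$ there are $T_0\in(0,1]$ and $C_0>0$ with the following property. If $T\leq T_0$, $|b|\leq1$, and $a\in\rC([0,T],\cA)$ satisfies
\begin{equation}\label{ell}
a(t)\geq1/K\quad\text{and}\quad\|a(t)\|_\cA\leq K\qquad\text{for $0\leq t\leq T$},
\end{equation}
then $P(a,b)$ is an isomorphism and $\|P(a,b)^{-1}\|\leq C_0$.
\end{thm}

Its proof is given in Section~\ref{Sec:3.2}, after a discussion of maximum principles.

\subsection{Maximum Principles}\label{Sec:3.1}
We start with the dyadic blocks.

\begin{lemma}\label{L:MP}
Let $a\in\cA$ satisfy $a\geq1/K$, let $w=\Delta_jv$, and suppose that $w(x)=\|w\|_\infty$. Then
\[
L_aw(x)\leq-c\,2^{j(1+\alpha)}\|w\|_\infty,
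\]
where $c=c(n,\alpha,K)>0$ if $j\geq1$, and $c=0$ if $j=0$.
\end{lemma}
\begin{proof}
Since $\nabla w(x)=0$, we have $-D_yw(x)=w(x)-w(x+y)\geq0$. This settles the case $j=0$.

Fix a Schwartz function $\phi\geq0$ with integral $1$ whose Fourier transform vanishes for $|\xi|\geq1/2$. A multiple of the square of a real Schwartz function with spectrum in $\{|\xi|\leq1/4\}$ will do. As $|y|^{n+1+\alpha}\phi(y)$ is bounded, the function $\phi_j:=2^{jn}\phi(2^j\cdot)$ satisfies
\[
\frac{a(x,y)}{|y|^{n+1+\alpha}}\geq c\,2^{j(1+\alpha)}\phi_j(y).
\]
For $j\geq1$ all frequencies of $w$ satisfy $|k|\geq2^{j-1}$, so $\int\phi_j(y)w(x+y)\,dy=0$. Therefore
\[
-L_aw(x)\geq c\,2^{j(1+\alpha)}\int_{\R^n}\big(w(x)-w(x+y)\big)\phi_j(y)\,dy=c\,2^{j(1+\alpha)}w(x).\qedhere
\]
\end{proof}

Maxima are differentiated in time in the usual way \cite{Ha86}. Let $w$ be continuous on $[0,T]\times\bT^n$ and of class $\rC^1$ for $t>0$. Then $m(t):=\max w(t,\cdot)$ is continuous on $[0,T]$ and locally Lipschitz on $(0,T]$, and for almost every $t$
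\begin{equation}\label{Ham}
m'(t)=\p_tw(t,x)\qquad\text{whenever $w(t,x)=m(t)$},
\end{equation}
because $m-w(\cdot,x)$ has a minimum at $t$. The same holds for $m(t):=\|w(t)\|_\infty$, with $w$ replaced by $-w$ in \eqref{Ham} if $-w(t,x)=m(t)$.

A first application is the familiar comparison principle, cf.~\cite{AFW,MW}. We call $u$ a \emph{pointwise solution} on a compact interval $[0,t_1]$ if $u$ is continuous on $[0,t_1]\times\bT^n$ and if, for $t>0$, it is of class $\rC^1$, satisfies $u(t)\in\rC^{1+\gamma}$, and solves $\p_tu=N(u)$. Constants are pointwise solutions, and so are solutions in the class \eqref{class} if $t_1<T^+$.

\begin{lemma}\label{L:CP}
If $u_1$ and $u_2$ are pointwise solutions, then $t\mapsto\max(u_1(t)-u_2(t))$ is nonincreasing. In particular,
\begin{equation}\label{contr}
\|u_1(t)-u_2(t)\|_\infty\leq\|u_1(0)-u_2(0)\|_\infty.
\end{equation}
\end{lemma}
\begin{proof}
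Fix $t>0$ and a maximum point $x$ of $u_1(t)-u_2(t)$. Then $\nabla u_1(x)=\nabla u_2(x)$ and $u_1(x+y)-u_1(x)\leq u_2(x+y)-u_2(x)$ for all $y$. Since $G$ is increasing, \eqref{NMC2} gives $N(u_1)(x)\leq N(u_2)(x)$. Now apply \eqref{Ham}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:MR}}\label{Sec:3.2}
Let $v\in\bE$ and $(f,v_0):=P(a,b)v$, and put
\[
B:=\|f\|_\bF+\|v_0\|_{1+\beta}+T^\rho\|v\|_\bE.
\]
The block $w:=\Delta_jv$ solves
\[
\p_tw=L_aw+b\cdot\nabla w+g,\qquad g:=\Delta_jf+(\Delta_jL_av-L_a\Delta_jv),
\]
and $\|g(t)\|_\infty\leq CB\,2^{-j(\gamma-\alpha)}t^{-\theta}$ by \eqref{comm} and \eqref{gain}. Set
\[
\mu:=2^{j(1+\alpha)},\qquad m(t):=2^{j(1+\beta)}\|w(t)\|_\infty .
\]
Note that $2^{j(1+\beta)}2^{-j(\gamma-\alpha)}=\mu^{1-\theta}$ and that the drift term vanishes at extrema of $w(t)$. Hence \eqref{Ham} and Lemma~\ref{L:MP}, applied to $\pm w$, imply
\[
m'(t)\leq-c\mu\,m(t)+CB\mu^{1-\theta}t^{-\theta}\quad\text{for a.e.\ $t$},\qquad m(0)\leq B.
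\]
Integration gives
\[
m(t)\leq Be^{-c\mu t}+CB\int_0^{\mu t}e^{-c(\mu t-r)}r^{-\theta}\,dr\leq CB(1+\mu t)^{-\theta}.
\]
The last step is clear if $\mu t\leq1$, which covers the case $j=0$. Otherwise $c>0$, and it follows by splitting the integral at $\mu t/2$. Since $\mu^\theta=2^{j(\gamma-\beta)}$, taking the supremum over $j$ yields
\[
\|v(t)\|_{1+\beta}+t^\theta\|v(t)\|_{1+\gamma}\leq CB.
\]
The equation and Lemma~\ref{L:C} then bound $v'$, so that $\|v\|_\bE\leq CB$ with $C=C(K)$. If $CT_0^\rho\leq1/2$, the last term in $B$ can be absorbed, and we obtain
\begin{equation}\label{apriori}
\|v\|_\bE\leq C_0\big(\|f\|_\bF+\|v_0\|_{1+\beta}\big).
\end{equation}

It remains to prove surjectivity. By \eqref{apriori}, the range of $P(2,0)$ is closed. It contains all pairs $(f,v_0)$ of trigonometric polynomials, the coefficients of $f$ being continuous on $[0,T]$, since for such data \eqref{symbol} reduces the problem to finitely many linear ordinary differential equations. These pairs are dense in $\bF\times\rh^{1+\beta}$: cut off $f$ near $t=0$, interpolate piecewise linearly in $t$, and approximate the values at the nodes. Thus $P(2,0)$ is onto. Finally, \eqref{ell}, and hence \eqref{apriori}, holds along the segment from $(2,0)$ to $(a,b)$. The method of continuity \cite[Theorem~5.2]{GT} shows that $P(a,b)$ is onto as well. \qed

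\subsection{Local Solutions}
We next solve \eqref{PB} for a short time, with two additional parameters. Let $\bB_R$ be the open ball of radius $R$ about $0$ in $\rh^{1+\beta}$.

\begin{prop}\label{P:loc}
For each $R>0$ there are $T=T(R)\in(0,1]$ and a smooth map
\[
U:\bB_R\times(1/2,2)\times\{b\in\R^n:|b|<1\}\to\bE
\]
such that $v=U(u_0,\lambda,b)$ satisfies
\begin{equation}\label{param}
v'=\lambda N(v)+b\cdot\nabla v,\qquad v(0)=u_0,\qquad \|v\|_\bE\leq C(R)\|u_0\|_{1+\beta}.
\end{equation}
\end{prop}
\begin{proof}
Let $X:=\rC([0,T],\rh^{1+\beta'})$ and $\mathcal{O}:=\{u\in X:\|u\|_X<R+2\}$. By Proposition~\ref{P:N} and Taylor's formula, $u\mapsto\sfa(u(\cdot))$ is a smooth map $\mathcal{O}\to\rC([0,T],\cA)$, with a Lipschitz constant independent of $T$. Moreover, $\lambda\sfa(u)$ satisfies \eqref{ell} for some $K=K(R)$. For $T\leq T_0$ we may therefore define
\[
\Gamma(u)=\Gamma(u;u_0,\lambda,b):=P(\lambda\sfa(u),b)^{-1}(0,u_0)\in\bE,\qquad u\in\mathcal{O}.
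\]
Since inversion of operators is smooth, $\Gamma$ is smooth in all its arguments. We have $\|\Gamma(u)\|_\bE\leq C_0\|u_0\|_{1+\beta}$, and so, by \eqref{gain},
\[
\|\Gamma(u)\|_X\leq R+CT^\rho.
\]
Here and below the constants depend on $R$. For $u_1,u_2\in\mathcal{O}$, the difference $w:=\Gamma(u_1)-\Gamma(u_2)$ solves
\[
P(\lambda\sfa(u_1),b)w=\big(\lambda L_{\sfa(u_1)-\sfa(u_2)}\Gamma(u_2),\,0\big).
\]
As $w(0)=0$, we infer from \eqref{gain}, Theorem~\ref{T:MR}, and Lemma~\ref{L:C} that
\[
\|w\|_X\leq CT^\rho\|w\|_\bE\leq CT^\rho\|u_1-u_2\|_X.
\]
Fix $T$ with $CT^\rho\leq1/2$ in both estimates. Then $\Gamma$ maps $\mathcal{O}$ into the closed ball of radius $R+1$ in $X$ and is a contraction. It therefore has a unique fixed point $v=:U(u_0,\lambda,b)$, and $v$ satisfies \eqref{param} by Proposition~\ref{P:N}. Because $\|\p_u\Gamma\|_{\mathcal{L}(X)}\leq1/2$, the implicit function theorem shows that $U$ is smooth with values in $X$. The identity $v=\Gamma(v;u_0,\lambda,b)$ shows that it is smooth with values in $\bE$.
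\end{proof}

\subsection{Proof of Theorem~\ref{MT1}}
Proposition~\ref{P:loc} with $(\lambda,b)=(1,0)$ provides a local solution, and \eqref{contr} gives uniqueness. Joining solutions on overlapping intervals, we obtain a unique maximal solution in the class \eqref{class}. It satisfies $T^+(u_0)\geq T(R)$ for $u_0\in\bB_R$, and
\begin{equation}\label{flow}
T^+(u(s))=T^+(u_0)-s,\qquad u(t;u(s))=u(t+s)\qquad\text{for $s,t\geq0$ with $s+t<T^+(u_0)$}.
\end{equation}

\smallskip\noindent(i) If $u(s)\in\bB_R$, then $T^+-s\geq T(R)$ by \eqref{flow}. Hence, if $T^+<\infty$, we have $\|u(s)\|_{1+\beta}\geq R$ for all $s\in[0,T^+)$ with $s>T^+-T(R)$. Since $R$ is arbitrary, (i) follows.

\smallskip\noindent(ii) We first consider $u_0\in\bB_R$ and times smaller than $T=T(R)$. The map
\[
(t,u_0)\mapsto u(t;u_0)=U(u_0,1,0)(t)
\]
is continuous on $[0,T)\times\bB_R$. If $v=U(u_0,\lambda,b)$, then $(t,x)\mapsto v(t/\lambda,x-tb/\lambda)$ is a pointwise solution with initial value $u_0$, because $N$ commutes with translations. By \eqref{contr} it agrees with $u(\cdot\,;u_0)$. Given $t_0\in(0,T)$, we conclude that
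\[
u(t;u_0)(\cdot+z)=U(u_0,t/t_0,z/t_0)(t_0)\qquad\text{for $(t,z)$ near $(t_0,0)$.}
\]
The right-hand side is a smooth function of $(t,z,u_0)$ with values in $\rh^{1+\beta}$. Taking $z=0$, we see that $(t,u_0)\mapsto u(t;u_0)$ is smooth on $(0,T)\times\bB_R$. Evaluating at a point of $\bT^n$ instead, we see that $u\in\rC^\infty((0,T)\times\bT^n)$. By \eqref{flow} and the boundedness of $u$ in $\rh^{1+\beta}$ on compact time intervals, it follows that $u\in\rC^\infty((0,T^+)\times\bT^n)$.

Now let $u_0$ and $t_0\in[0,T^+(u_0))$ be arbitrary. Choose $R$ with $u([0,t_0];u_0)\subset\bB_R$, and then an integer $m\geq1$ with $t_0/m<T(R)$. For $(t,\tilde u_0)$ near $(t_0,u_0)$, the first $m$ iterates of $\tilde u_0$ under the map $u(t/m;\cdot)$ stay in $\bB_R$, by continuity. Thus $t<T^+(\tilde u_0)$ by \eqref{flow}, and $u(t;\tilde u_0)$ is the $m$-th iterate. Consequently, the domain of the flow is open in $[0,\infty)\times\rh^{1+\beta}$, the flow is continuous there, and it is smooth where $t>0$. Together with \eqref{flow}, this proves (ii).

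\smallskip\noindent(iii) Apply \eqref{contr} with $u_1=u$, taking for $u_2$ the solutions $0$, $u(\cdot,\cdot+he_i)$, and $u(\cdot+h,\cdot)$, where $h>0$ is small. The first choice gives the first estimate. The other two give the remaining estimates after dividing by $h$ and letting $h\to0$. In the last case we need $u\in\rC^1([0,T^+),\rC(\bT^n))$. This holds if $\beta>\alpha$, since Proposition~\ref{P:N} and \eqref{basic} with $s=\beta$ then show that $N:\rh^{1+\beta}\to\rC(\bT^n)$ is continuous. \qed

\section{Stability Analysis}\label{Sec:4}

We deduce Theorem~\ref{MT2} from the differentiability of the semiflow at the equilibrium $0$ and from the comparison principle. In this section $\|\cdot\|:=\|\cdot\|_{1+\beta}$, $Qw:=w-\langle w\rangle$, and $\varphi_t:=u(t;\cdot)$.

\begin{proof}[Proof of Theorem~\ref{MT2}]
Since $T^+(0)=\infty$, each $\varphi_t$ is defined and smooth near $0$, and $\varphi_t(0)=0$. Let $R=1$ in Proposition~\ref{P:loc}, and differentiate the identity $P(\sfa(v),0)v=(0,u_0)$ for $v=U(u_0,1,0)$ at $u_0=0$. The derivative of $U(\cdot,1,0)$ at $0$ is found to be $w\mapsto P(2,0)^{-1}(0,w)$. By \eqref{symbol}, the operator $\p\varphi_t(0)$ thus multiplies the $k$-th Fourier coefficient by $e^{-\omega_0|k|^{1+\alpha}t}$ if $t<T(1)$. By \eqref{flow} and the chain rule, the same is true for all $t$. Therefore
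\[
\|Q\,\p\varphi_t(0)w\|\leq C\sum_{k\neq0}|k|^2e^{-\omega_0|k|^{1+\alpha}t}\|w\|_\infty\leq Ce^{-\omega_0t}\|w\|,\qquad t\geq1.
\]
Given $\omega\in(0,\omega_0)$, fix $\tau\geq1$ with $Ce^{-\omega_0\tau}\leq e^{-\omega\tau}/2$. There are then $\e>0$ and $M_1\geq1$ such that $\|w\|\leq\e$ implies
\[
T^+(w)>\tau,\qquad \|Q\varphi_\tau(w)\|\leq e^{-\omega\tau}\|w\|,\qquad \max_{0\leq t\leq\tau}\|\varphi_t(w)\|\leq M_1\|w\|.
\]
The last bound results from finitely many applications of the estimate in \eqref{param}.

Let $\|Qu_0\|\leq\e$. Adding a constant to a solution gives a solution, so $T^+(w)=T^+(Qw)$ and $Q\varphi_t(w)=Q\varphi_t(Qw)$. By induction on $m\in\N$ we get $T^+(u_0)>m\tau$ and $\|Qu(m\tau)\|\leq e^{-\omega m\tau}\|Qu_0\|$. Hence $T^+(u_0)=\infty$ and, for some $M_2$ independent of $u_0$,
\begin{equation}\label{decay}
\|Qu(t)\|\leq M_2e^{-\omega t}\|Qu_0\|,\qquad t\geq0.
\end{equation}

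By Lemma~\ref{L:CP}, applied to $u$ and $0$ in either order, the compact intervals $I(t):=[\min u(t),\max u(t)]$ are nested. They have a common point $C(u_0)$, and $|C(u_0)|\leq\|u_0\|_\infty$. As $\langle u(t)\rangle\in I(t)$ too,
\[
|\langle u(t)\rangle-C(u_0)|\leq\max u(t)-\min u(t)\leq2\|Qu(t)\|_\infty.
\]
Thus $\|u(t)-C(u_0)\|\leq C\|Qu(t)\|$, and \eqref{decay} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am93}
{\sc H.~Amann}, {\em Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems}, in Function Spaces, Differential Operators and Nonlinear Analysis, Teubner-Texte Math. 133, Teubner, Stuttgart, 1993, pp.~9--126.

\bibitem{An90}
{\sc S.~B. Angenent}, {\em Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A, 115 (1990), pp.~91--107.

\bibitem{AFW}
{\sc A.~Attiogbe, M.~M. Fall, and T.~Weth}, {\em Short time existence and smoothness of the nonlocal mean curvature flow of graphs}, arXiv:2205.01248.

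\bibitem{BCD}
{\sc H.~Bahouri, J.-Y. Chemin, and R.~Danchin}, {\em Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, Heidelberg, 2011.

\bibitem{CS10}
{\sc L.~A. Caffarelli and P.~E. Souganidis}, {\em Convergence of nonlocal threshold dynamics approximations to front propagation}, Arch. Ration. Mech. Anal., 195 (2010), pp.~1--23.

\bibitem{CN23}
{\sc A.~Cesaroni and M.~Novaga}, {\em Fractional mean curvature flow of Lipschitz graphs}, Manuscripta Math., 170 (2023), pp.~427--451.

\bibitem{CHN}
{\sc K.~Chen, R.~Hu, and Q.-H. Nguyen}, {\em Well-posedness for local and nonlocal quasilinear evolution equations in fluids and geometry}, arXiv:2407.05313.

\bibitem{CHZ}
{\sc M.~Cheng, Z.~Hao, and X.~Zhang}, {\em Averaging principle for SDEs with singular drifts driven by $\alpha$-stable processes}, arXiv:2409.12706.

\bibitem{ClS01}
{\sc Ph.~Cl\'ement and G.~Simonett}, {\em Maximal regularity in continuous interpolation spaces and quasilinear parabolic equations}, J. Evol. Equ., 1 (2001), pp.~39--67.

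\bibitem{GT}
{\sc D.~Gilbarg and N.~S. Trudinger}, {\em Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{Ha86}
{\sc R.~S. Hamilton}, {\em Four-manifolds with positive curvature operator}, J. Differential Geom., 24 (1986), pp.~153--179.

\bibitem{Im09}
{\sc C.~Imbert}, {\em Level set approach for fractional mean curvature flows}, Interfaces Free Bound., 11 (2009), pp.~153--176.

\bibitem{JL20}
{\sc V.~Julin and D.~A. La~Manna}, {\em Short time existence of the classical solution to the fractional mean curvature flow}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 37 (2020), pp.~983--1016.

\bibitem{Li13}
{\sc D.~Li}, {\em On a frequency localized Bernstein inequality and some generalized Poincar\'e-type inequalities}, arXiv:1212.0183.

\bibitem{LZ22}
{\sc C.~Ling and G.~Zhao}, {\em Nonlocal elliptic equation in H\"older space and the martingale problem}, arXiv:1907.00588.

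\bibitem{MW}
{\sc B.-V. Matioc and Ch.~Walker}, {\em The nonlocal fractional mean curvature flow of periodic graphs}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), 26 (2025), pp.~91--130; arXiv:2207.07474.

\bibitem{MW26}
{\sc B.-V. Matioc and Ch.~Walker}, {\em Linearized stability of non-isolated equilibria of quasilinear parabolic problems in interpolation spaces}, arXiv:2603.03833.

\bibitem{ST87}
{\sc H.-J. Schmeisser and H.~Triebel}, {\em Topics in Fourier Analysis and Function Spaces}, Wiley, Chichester, 1987.

\bibitem{WZ11}
{\sc H.~Wang and Z.~Zhang}, {\em A frequency localized maximum principle applied to the 2D quasi-geostrophic equation}, Comm. Math. Phys., 301 (2011), pp.~105--129.

\end{thebibliography}
\end{document}
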